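\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Empty}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Fractional Brownian sheets and the Imry--Ma criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the low temperature Ising model on $\Z^d$, $d\geq3$, in a weak random field given by the unit increments of a fractional Brownian sheet of Hurst parameter $(H_1,\dots,H_d)$. Let $\bar H$ be the mean of the $H_i$ and $\bar H^*$ that of the numbers $\max(1/2,3H_i-2)$. We prove that long-range order survives whenever
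\[
\max(\bar H,\bar H^*)<\frac{d-1}{d}.
\]
The Gibbs state is unique if $\bar H\geq(d-1)/d$, and the spontaneous magnetization tends to zero with the strength of the field if $\bar H^*>(d-1)/d$. Thus the Imry--Ma criterion, which involves $\bar H$ alone, is exact for positively correlated increments and false in general. The ordering theorem holds for a wide class of Gaussian fields with non-summable correlations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our problem is best introduced with the standard Brownian sheet $W$. Its increments over the unit cubes of $\Z^d$ are independent standard Gaussian variables $h_x$. Let us use them as an external field in the Ising model, so that a configuration $\sigma\in\{-1,1\}^{\Z^d}$ has the formal weight
\[
\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+\lambda\sum_xh_x\sigma_x\Big).
\]
The spontaneous magnetization $m(\beta,\lambda)$ is the mean of $\sigma_0$ in the plus state, averaged over the field. It vanishes exactly when the Gibbs state is almost surely unique. For large $\beta$ one has $m(\beta,0)>0$, and one asks whether this order withstands a weak field.

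Imry and Ma \cite{IM} proposed the following test. Reversing the spins in a finite union of cubes $F$ costs an amount proportional to the perimeter $\|F\|$, and may earn an amount proportional to the increment $\Delta_WF$. Order should survive precisely when the increment is negligible next to the perimeter on large cubes. For the Brownian sheet this means $d\geq3$, and the prediction is a theorem. After the work of Chalker \cite{Ch} and of Fisher, Fr\"ohlich and Spencer \cite{FFS}, order for $d\geq3$ was proved by Imbrie \cite{Im} at zero temperature and by Bricmont and Kupiainen \cite{BK} at low temperature. Ding and Zhuang \cite{DZ} found a short proof, which was extended to all subcritical temperatures in \cite{DLX} and to other locally symmetric models in \cite{CZLZ}. Uniqueness for $d=2$ is due to Aizenman and Wehr \cite{AW}.

Now replace $W$ with the fractional Brownian sheet $W^H$, $H\in(0,1)^d$. Its increment over a cube of side $\ell$ has standard deviation $\ell^{d\bar H}$, where $\bar H=(H_1+\dots+H_d)/d$. Bouafia and De Pauw \cite{BDP} compared increments with perimeters at \emph{small} scales. They showed that $\Delta_{W^H}$ extends continuously to the sets of finite perimeter in $[0,1]^d$ (one says that $W^H$ is \emph{chargeable}) if and only if $\bar H>(d-1)/d$. By self-similarity, the Imry--Ma test is the same comparison made at \emph{large} scales, and it predicts order if and only if $\bar H<(d-1)/d$. Predictions of this kind for correlated fields go back at least to \cite{Na}. We know of no proof of order for the nearest-neighbor model when the correlations are not summable. The argument of \cite{DZ} changes the sign of the field inside a region, and this no longer preserves its law.

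It turns out that a second sheet is involved, whose Hurst parameter is
\[
H^*_i=\max\Big(\frac12,\,3H_i-2\Big),\qquad\text{with mean }\ \bar H^*=\frac{H_1^*+\dots+H_d^*}{d}.
\]
Let $d\geq3$ and $\beta\geq\beta_0(d)$. Our results are the following.
\begin{itemize}
\item If $\max(\bar H,\bar H^*)<\frac{d-1}{d}$, then $m(\beta,\lambda)\to m(\beta,0)>0$ as $\lambda\to0$, Theorem~\ref{thm:fbsOrder}.
\item If $\bar H\geq\frac{d-1}{d}$, then $m(\beta,\lambda)=0$ for every $\lambda>0$, Theorem~\ref{thm:fbsUnique}.
\item If $\bar H<\frac{d-1}{d}<\bar H^*$, then $m(\beta,\lambda)\to0$ as $\lambda\to0$, Theorem~\ref{thm:collapse}.
\end{itemize}
Away from the thresholds, order is therefore stable if and only if neither $W^H$ nor $W^{H^*}$ is chargeable. When all $H_i\geq1/2$ we have $\bar H^*\leq\bar H$, and the first two statements prove the Imry--Ma criterion, critical case included. The third one disproves it on a nonempty open set of parameters. An example is $d=3$ and $H=(\frac1{20},\frac{19}{20},\frac{19}{20})$. The total field in a cube is then of order $\ell^{1.95}$, against a perimeter of order $\ell^2$, and yet the magnetization collapses.

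The reason is that a reversed region earns a difference of free energies, which is an odd but \emph{nonlinear} function of the field. The cancellations that make the sum of the $h_x$ small need not occur in the cubic term. In the third regime that term, suitably rescaled, converges to $W^{H^*}$. The exponents $H^*_i$ are those found by Pakkanen and R\'eveillac \cite{PR} for the third Hermite variation of $W^H$.

The first two statements do not rely on the product structure of the sheet. Theorem~\ref{thm:order} gives order for a stationary Gaussian field of covariance $\rho$, under mild regularity assumptions, as soon as
\[
\sum_{x,y\in Q}\rho(x-y)\quad\text{and}\quad\sum_{x,y\in Q}|\rho(x-y)|^3
\]
are smaller, by a power, than the squared perimeter of the cube $Q$. For isotropic correlations $|x|^{-\alpha}$ we obtain order if and only if $\alpha>2$. In particular, a weak Gaussian free field preserves order if and only if $d\geq5$, Corollary~\ref{cor:iso}.

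To prove order, we write the free energy difference as a sum of stationary odd local terms and of boundary corrections. Estimates on cubes are then transferred to arbitrary sets by a lattice version of the Haar estimate of \cite[Section 6]{BDP}. The effective fields and the hierarchy of rare regions are in the spirit of \cite{BK}. The induction on the volume is borrowed from Pirogov--Sinai theory \cite{Za}, and the recursion on probabilities from the multiscale analysis of \cite{vDK}. The proof of uniqueness adapts \cite{AW}.

Some questions remain open. We do not treat the hypersurface $\bar H<\bar H^*=(d-1)/d$, and in the third regime we do not prove that $m(\beta,\lambda)$ is exactly zero. In the first and third statements the temperature is low, positive and fixed.

\section{Notations}

Throughout, $d\geq3$. Distances and diameters refer to the supremum norm, and $B_r(x)$ is the set of points of $\Z^d$ at distance at most $r$ from $x$. A subset of $\Z^d$ is \emph{connected} if it is so for nearest-neighbor edges, and \emph{$*$-connected} if it is so for steps of supremum norm $1$. The finite components of the complement of a set are its \emph{holes}.

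For $A\subset\Z^d$, we write $|A|$ for its cardinality, $\partial A$ for the set of edges with exactly one endpoint in $A$, and $\|A\|=|\partial A|$ for its perimeter. The set $A^\circ$ consists of the points of $A$ all of whose neighbors are in $A$. An edge is identified with its \emph{plaquette}, the common face of the closed unit cubes centered at its endpoints.

A \emph{dyadic cube} of side $\ell=2^j$ is a set $\ell z+\{0,\dots,\ell-1\}^d$ with $z\in\Z^d$. For $f\colon\Z^d\to\R$ we put $f(A)=\sum_{x\in A}f_x$. The function $\Pi_\ell f$ is obtained by averaging $f$ over each dyadic cube of side $\ell$, and $\TV_Q(f)$ is the sum of $|f_x-f_y|$ over the edges contained in $Q$.

Constants $C,c>0$ may depend on $d$, $\beta$, the law of the field and fixed exponents, but not on $\lambda$ or on any scale. Constants $C_d$ depend on $d$ only. The number $\beta_0(d)$ is taken large enough for the Peierls sums below to obey the stated bounds. We assume $\beta\geq\beta_0(d)$, except in the uniqueness statements. The norm of $L^p(\bbP)$ is $\|\cdot\|_p$.

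\section{Preliminaries on Ising measures, droplets, and Gaussian fields}

\begin{Empty}[Ising measures]
Let $\eta\colon\Z^d\to\R$ and let $V$ be finite. An edge is \emph{broken} in $\sigma$ if its endpoints carry different spins, and $n(\sigma)$ is the number of broken edges. We set
\[
Z^\pm_V(\eta)=\sum_{\sigma=\pm1\text{ off }V}\exp\Big(-2\beta n(\sigma)+\sum_{x\in V}\eta_x\sigma_x\Big)
\]
and we call $\mu^\pm_V$ the corresponding probability measures. Note that $Z_V^-(\eta)=Z_V^+(-\eta)$.

We use the following consequences of the FKG inequality, see \cite[Chapter 3]{FV}. The probability $\mu_V^\pm(\sigma_x=\pm1)$ is nonincreasing in $V$, and the plus boundary condition maximizes the mean of $\sigma_x$. The limits $\mu^\pm$ as $V\uparrow\Z^d$ exist, and the Gibbs state is unique if and only if $\mu^+(\sigma_x)=\mu^-(\sigma_x)$ for all $x$. For a random field $\eta=\lambda h$ we put $m(\beta,\lambda)=\bbE\,\mu^+(\sigma_0)$ and $m^*=m(\beta,0)\in(0,1)$.
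\end{Empty}

\begin{Empty}[The free energy gap]
Define $G(V)=\log Z_V^+-\log Z_V^-$. This is an odd function of $\eta$, and $|G(V)|\leq2\sum_V|\eta_x|$. For $x\in V$,
\begin{equation}\label{eq:remove}
G(V)-G(V\setminus\{x\})=2\eta_x-\log\mu_V^+(\sigma_x=1)+\log\mu_V^-(\sigma_x=-1).
\end{equation}
Both probabilities are at least $\frac12e^{-4d\beta-2|\eta_x|}$, whence
\begin{equation}\label{eq:crude}
|G(V)-G(V\setminus\{x\})|\leq C(1+|\eta_x|).
\end{equation}
Let $V^x=\{y\in V:y\preceq x\}$, where $\preceq$ is the lexicographic order, and put
\[
g_x(V)=G(V^x)-G(V^x\setminus\{x\}).
\]
Then $g_x(V)=0$ for $x\notin V$, and $G(V)=\sum_xg_x(V)$.
\end{Empty}

\begin{Empty}[Droplets]\label{e:droplets}
Three standard geometric facts will be used.
\begin{enumerate}
\item[(a)] If $A$ is finite and $*$-connected and $U$ is a component of its complement, then the plaquettes of $\partial U$ form a connected set (because $\R^d$ is unicoherent).
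\item[(b)] At most $C_d^n$ connected sets of $n$ plaquettes contain a given plaquette, or surround a given point.
\item[(c)] A $*$-connected set of $n$ points meets at most $C_d(1+n/\ell)$ dyadic cubes of side $\ell$.
\end{enumerate}

Let $r\geq1$. A set is \emph{$r$-regular} if all its holes have diameter at least $r$. This property is preserved by finite intersections and by the operations $V\mapsto V^\circ$ and $V\mapsto V^x$. An \emph{$r$-droplet} is a finite connected $r$-regular set of diameter at least $r$. By (a), the boundary of an $r$-droplet $A$ splits into connected pieces, one for each component of the complement. Each piece has at least $r$ edges and at least $r$ endpoints, and $\|A\|\geq\operatorname{diam}A$.

For a finite set $A$ we put
\[
\Gamma(A)=G(A^\circ)+2\eta(A\setminus A^\circ),
\]
and we say that $A$ is \emph{stable} if $|\Gamma(A)|\leq\|A\|$.
\end{Empty}

\begin{Lemma}[Locality]\label{lem:local}
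Let $V$ be finite and $r$-regular, and let $x\in V$. Assume one of the following:
\begin{enumerate}
\item[(A)] $|V|\leq e^r$, and all $r$-droplets $A$ with $x\in A\subset V$ are stable;
\item[(B)] $V$ has no holes, and all $r$-droplets $A$ without holes with $x\in A\subset V$ are stable.
\end{enumerate}
Then
\[
1-e^{-r}\leq\frac{\mu^\pm_V(\sigma_x=\pm1)}{\mu^\pm_{V\cap B_r(x)}(\sigma_x=\pm1)}\leq1
\qquad\text{and}\qquad|g_x(V)-g_x(V\cap B_r(x))|\leq2e^{-r}.
\]
\end{Lemma}

\begin{proof}
By symmetry we treat the plus sign. The upper bound is monotonicity. Let $M$ be the set of sites joined to $V\setminus B_r(x)$ by a path of minus spins. Condition on the spins in $V\setminus B_r(x)$, in $M$, and at the neighbors of $M$. The remaining sites form a set $V'\subset V\cap B_r(x)$ on which the conditional law is $\mu^+_{V'}$. If $x\notin M$, then either $x\in V'$ or $\sigma_x=1$. By monotonicity, the ratio is at least $1-\mu_V^+(x\in M)$.

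Suppose $x\in M$. Let $A$ be the minus cluster of $x$, together with those of its holes that are contained in $V$. Every hole of $A$ contains a hole of $V$. So $A$ is an $r$-droplet with $x\in A\subset V$, and it has no holes in case (B). Each edge of $\partial A$ has a minus spin inside and a plus spin outside. Dividing the probability of this event by the probability that all these spins are plus, we see that it is at most
\[
e^{-2\beta\|A\|-2\eta(A\setminus A^\circ)}Z^-_{A^\circ}/Z^+_{A^\circ}=e^{-2\beta\|A\|-\Gamma(A)}\leq e^{-(2\beta-1)\|A\|}.
\]
There are at most $C_d^n$ possible sets $A$ of perimeter $n$. In case (B) this is \ref{e:droplets}(b). In case (A) the boundary has at most $n/r$ pieces, and we choose their sizes, one of at most $2de^r$ plaquettes in each, and their shapes. Hence $\mu_V^+(x\in M)\leq\sum_{n\geq r}C_d^ne^{-(2\beta-1)n}\leq e^{-r}$. The last assertion follows by applying the first one to $V^x$ and using \eqref{eq:remove}.
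\end{proof}

The next lemma is the lattice form of the estimate behind the chargeability criterion of \cite{BDP}.

\begin{Lemma}\label{lem:haar}
Let $Q$ be a dyadic cube of side $L$ and let $\ell\leq L$ be a power of $2$. For all functions $f$ and $u$,
\[
\Big|\sum_{x\in Q}f_x(\Pi_\ell u-\Pi_Lu)_x\Big|\leq C_d\TV_Q(u)\sum_{\ell\leq s<L}s^{1-d}\max_{P}|f(P)|,
\]
where $s$ ranges over the powers of $2$, and $P$ over the dyadic subcubes of $Q$ of side $s$.
\end{Lemma}

\begin{proof}
Write $u_P$ for the mean of $u$ on $P$, and $P'$ for the dyadic cube of side $2s$ containing $P$. Then $\sum_Qf(\Pi_su-\Pi_{2s}u)=\sum_Pf(P)(u_P-u_{P'})$. By the discrete Poincar\'e inequality, $|u_P-u_{P'}|\leq C_ds^{1-d}\TV_{P'}(u)$. It remains to sum over $P$ and $s$.
\end{proof}

\begin{Empty}[Gaussian fields]
From now on $h$ is a centered stationary Gaussian field on $\Z^d$ with covariance $\rho(x)=\bbE h_0h_x$. We assume that it has a spectral density $S>0$ with respect to the normalized measure on $[-\pi,\pi]^d$. In particular $h$ is ergodic. For a cube $Q$ of side $\ell$ we set
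\[
v_1(\ell)^2=\sum_{x,y\in Q}\rho(x-y),\qquad v_3(\ell)^2=\sum_{x,y\in Q}|\rho(x-y)|^3.
\]
We shall use the Gaussian Poincar\'e inequality in the following form, a consequence of \cite[Theorem 2.2]{Pi}. If $X$ is a smooth function of a standard Gaussian vector, with values in a Euclidean space, then $\|X-\bbE X\|_p\leq C_p\|DX\|_p$ for $p\geq2$. Here $DX$ is measured in the Hilbert--Schmidt norm, and $C_p$ depends on $p$ only.
\end{Empty}

\begin{Lemma}[Sums of odd functions]\label{lem:moment}
Let $F$ be a smooth odd function of finitely many $h_a$, whose derivatives have polynomial growth, and let $F_x=F(h_{x+\cdot})$. For every cube $Q$ of side $\ell$ and every $p\geq2$,
\[
\Big\|\sum_{x\in Q}F_x\Big\|_p\leq C_p\Big(v_1(\ell)\sum_a|\bbE\,\partial_aF|+v_3(\ell)\sum_{a,b,c}\|\partial_{abc}F\|_p\Big).
\]
\end{Lemma}

\begin{proof}
Write the variables involved as $h_x=\langle\mathbf e_x,\mathbf z\rangle$ with $\mathbf z$ a standard Gaussian vector, and let $X=\sum_QF_x$. Both $X$ and $D^2X$ are odd, hence centered. Three applications of the Poincar\'e inequality give $\|X\|_p\leq C_p(|\bbE DX|+\|D^3X\|_p)$. Now $\bbE DX=\sum_a\bbE\,\partial_aF\sum_{x\in Q}\mathbf e_{x+a}$, and each inner sum has norm $v_1(\ell)$. Moreover $D^3X$ is the sum over $a,b,c$ of the tensors
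\[
\sum_{x\in Q}(\partial_{abc}F)_x\,\mathbf e_{x+a}\otimes\mathbf e_{x+b}\otimes\mathbf e_{x+c}.
\]
The squared norm of this tensor is $\sum_{x,y\in Q}(\partial_{abc}F)_x(\partial_{abc}F)_y\,\rho(x-y)^3$, whose $L^{p/2}$ norm is at most $\|\partial_{abc}F\|_p^2\,v_3(\ell)^2$.
\end{proof}

\begin{Lemma}[Decoupling]\label{lem:decouple}
Assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{eq:mild}
|\rho(x)|\leq C|x|^{-\delta}\qquad\text{and}\qquad\int S^{-\delta}<\infty.
\end{equation}
Let $U_1,\dots,U_J$ be sets of at most $n$ points, at mutual distances at least $R$, and let $E_i$ be an event determined by $h|_{U_i}$. If $Jn^{1+1/\delta}R^{-\delta}$ is smaller than a suitable constant, then $\bbP(\bigcap E_i)\leq2\prod\bbP(E_i)^{1/2}$.
\end{Lemma}

\begin{proof}
If $f$ is a unit vector of $\ell^2$ supported on $n$ points, then $|\hat f|^2\leq n$. The set $\{S<cn^{-1/\delta}\}$ has measure at most $1/(2n)$ for small $c$, so that $\int|\hat f|^2S\geq cn^{-1/\delta}/2$. Let $\mathsf K$ be the covariance matrix of $h$ on $\bigcup U_i$ and $\mathsf K_0$ its block diagonal part. By what precedes, $\mathsf D=\mathsf K_0^{-1/2}(\mathsf K-\mathsf K_0)\mathsf K_0^{-1/2}$ has Hilbert--Schmidt norm at most $CJn^{1+1/\delta}R^{-\delta}\leq1/2$. The density of $\mathcal N(0,\mathsf K)$ with respect to $\mathcal N(0,\mathsf K_0)$ has second moment $\det(I-\mathsf D^2)^{-1/2}\leq2$. We conclude by the Cauchy--Schwarz inequality.
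\end{proof}

\section{A criterion for the stability of droplets}\label{sec:criterion}

In this section the field $\eta$ is deterministic.

\begin{Empty}[Scales]
Let $\delta\in(0,1)$ and $b_0\geq1$ be given. Put $b=(d+1)(b_0+d+2)$ and fix an integer $a\geq6d(b+1)/\delta$. For a large power of two $L_0$, define
\[
L_{k+1}=L_k^a,\qquad r_k=L_k^{\delta/(6d)},\qquad R_k=L_k^{b_0+d+2}.
\]
Thus $r_{k+1}\geq L_k^{b+1}$. A \emph{$k$-cube} is a dyadic cube of side $L_k$. If $Q$ is a $k$-cube, $\hat Q$ is the concentric cube of side $3L_k$, and $Q^+=\bigcup_{x\in Q}B_{r_k}(x)$. We localize $g_x$ by setting
\[
g_x^k(V)=g_x(V\cap B_{r_k}(x)),\qquad f_x^k=g_x^k(\Z^d).
\]
The $f^k_x$ are the translates of one odd local function of $\eta$.
\end{Empty}

\begin{Empty}[Good cubes]\label{e:good}
A $0$-cube $Q$ is \emph{good} if $|\eta|\leq L_0^{-2d-1}$ on $\hat Q$. A $(k+1)$-cube $Q$ is \emph{good} if
\begin{enumerate}
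\item[(i)] $|\eta|\leq L_k$ on $\hat Q$;
\item[(ii)] $|f^k(P)|\leq\ell^{d-1-\delta/4}$ for every dyadic cube $P\subset\hat Q$ of side $\ell\in[L_k,L_{k+1}]$;
\item[(iii)] $\hat Q$ contains at most $L_k^{b_0}$ bad (that is, not good) $k$-cubes.
\end{enumerate}
In that case $\calB(Q)$ denotes the union of the $\hat P$ over the bad $k$-cubes $P\subset\hat Q$, so that $|\calB(Q)|\leq3^dL_k^{b_0+d}$. By induction, whether a $k$-cube is good depends only on the field within distance $2L_k$ of it.
\end{Empty}

\begin{Proposition}\label{prop:stable}
If $L_0$ is large enough, the following hold for every $k\geq0$ and every good $(k+1)$-cube $Q$.
\begin{enumerate}
\item[(A)] An $r_k$-droplet $A\subset Q^+$ is stable if $A\cap\calB(Q)=\emptyset$, and also if $\|A\|\geq R_k$.
\item[(B)] For every $r_k$-regular set $V$, finite or not, $\sum_{x\in Q}|g_x^{k+1}(V)-g_x^k(V)|\leq L_k^b$.
\end{enumerate}
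\end{Proposition}

\begin{proof}
We argue by induction, assuming (B) for all indices $j<k$. Write $\calB=\calB(Q)$. All the requirements on $L_0$ will be uniform in $k$. One of them is $2|\hat Q|\leq e^{r_k}$.

\emph{Step 1: the localized gap.} Let $A\subset Q^+\setminus\calB$ be $r_k$-regular. Let $\Sigma$ be a finite set containing $A\setminus A^\circ$, whose $*$-components have at least $r_k$ points each. We claim that
\begin{equation}\label{eq:step1}
\Big|\sum_xg_x^k(A^\circ)+2\eta(A\setminus A^\circ)\Big|\leq\frac{|\Sigma|}8.
\end{equation}
Put $V=A^\circ$, let $u$ be its indicator function, and let $u^j=\Pi_{L_j}u$. Note that $\|V\|\leq2d|\Sigma|$. For a $0$-cube $P$, set
\[
T_P=\sum_{x\in P}\big(g_x^0(V)-f_x^0u_x^0\big)+2\eta\big(P\cap(A\setminus V)\big),
\]
and for a $(j+1)$-cube $P$ with $j<k$, set
\[
T_P=\sum_{x\in P}\Big[\big(g_x^{j+1}(V)-g_x^j(V)\big)-\big(f_x^{j+1}-f_x^j\big)u_x^{j+1}+f_x^j\big(u_x^j-u_x^{j+1}\big)\Big].
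\]
By telescoping, the quantity to be estimated equals
\begin{equation}\label{eq:telescope}
\sum_xf_x^ku_x^k+\sum_PT_P,
\end{equation}
the second sum being over the cubes of levels $0,\dots,k$.

To bound the first sum, apply Lemma~\ref{lem:haar} and (ii) in each of the $3^d$ cubes of level $k+1$ that make up $\hat Q$. Since $|V|\leq3L_{k+1}\|V\|$, we get
\[
\Big|\sum_xf_x^ku_x^k\Big|\leq CL_k^{-\delta/4}\|V\|+L_{k+1}^{-1-\delta/4}|V|\leq CL_k^{-\delta/4}|\Sigma|.
\]

Call $P$ \emph{active} if $\hat P$ meets $A\setminus V$. Otherwise $\hat P$ is contained in $V$ or disjoint from $A$, and $T_P=0$. By \ref{e:droplets}(c), at most $C|\Sigma|/r_j$ cubes of level $j\leq k$ are active. The ancestors of an active cube are active. The active $k$-cubes lie in $\hat Q$, and they are good because $A\cap\calB=\emptyset$.

If $P$ is a good $0$-cube, the bound $|G(U)|\leq2\sum_U|\eta_x|$ gives $|T_P|\leq C/L_0\leq1$. If $P$ is a good $(j+1)$-cube, we apply (B) to $V$ and to $\Z^d$, and Lemma~\ref{lem:haar} to the last term. This yields
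\[
|T_P|\leq2L_j^b+CL_j^{-\delta/4}\TV_P(u).
\]
A bad active cube is assigned to its smallest good ancestor $P$, say of level $j+1\leq k$. It lies in one of the bad $j$-cubes of $P$, whose total volume is at most $L_j^{b_0+d}$. By \eqref{eq:crude} and (i), all the cubes assigned to $P$ contribute at most $C(j+1)L_j^{b_0+d+1}\leq L_j^b$. Altogether, \eqref{eq:telescope} is bounded in absolute value by
\[
C|\Sigma|\Big(\frac1{r_0}+\sum_{j\geq0}\Big(\frac{L_j^b}{r_{j+1}}+L_j^{-\delta/4}\Big)\Big),
\]
which proves \eqref{eq:step1} when $L_0$ is large.

\emph{Step 2: droplets that avoid $\calB$.} Let $A$ and $\Sigma$ be as in Step 1, and suppose that all $r_k$-droplets contained in $A^\circ$ are stable. Lemma~\ref{lem:local}(A) gives $|G(A^\circ)-\sum_xg_x^k(A^\circ)|\leq2|\hat Q|e^{-r_k}\leq1$. Therefore
\begin{equation}\label{eq:step2}
|\Gamma(A)|\leq|\Sigma|/8+1.
\end{equation}
If $A$ is itself an $r_k$-droplet, we may take for $\Sigma$ the set of endpoints of $\partial A$. Then $|\Sigma|\leq2\|A\|$, and $A$ is stable. As $|A^\circ|<|A|$, induction on the cardinality shows that all $r_k$-droplets in $Q^+\setminus\calB$ are stable. It follows that \eqref{eq:step2} holds for every pair $A,\Sigma$ as in Step 1.

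\emph{Step 3: large droplets.} Let $A\subset Q^+$ be an $r_k$-droplet with $\|A\|\geq R_k$, and let $\calB'$ be the set of points within distance $1$ of $\calB$. The set $A'=A\setminus\calB$ is $r_k$-regular. Inequality \eqref{eq:step2} applies to it, with $\Sigma$ the union of $\calB'$ and of the endpoints of $\partial A$. The pairs $(A,A^\circ)$ and $(A',A'^\circ)$ coincide outside $\calB'$, so $|\Gamma(A)-\Gamma(A')|\leq CL_k|\calB'|$ by \eqref{eq:crude} and (i). Hence
\[
|\Gamma(A)|\leq\|A\|/4+CL_k^{b_0+d+1}\leq\|A\|,
\]
and (A) is proved.

\emph{Step 4: proof of} (B). Let $x\in Q\cap V$ be at distance more than $R_k$ from $\calB$. An $r_k$-droplet in $Q^+$ containing $x$ either avoids $\calB$ or has perimeter at least $R_k$, so it is stable. Lemma~\ref{lem:local}(A), applied to $V\cap B_{r_{k+1}}(x)$, gives $|g_x^{k+1}(V)-g_x^k(V)|\leq2e^{-r_k}$. There are at most $|\calB|(3R_k)^d$ other points in $Q\cap V$, and each contributes at most $CL_k$. The sum in (B) is thus at most $1+CL_k^{b-1}\leq L_k^b$.
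\end{proof}

\section{Order and uniqueness theorems for stationary Gaussian fields}

\begin{Theorem}[Ordering theorem]\label{thm:order}
Suppose that, for some $\delta\in(0,1)$, condition \eqref{eq:mild} holds and
\begin{equation}\label{eq:kolmo}
v_1(\ell)+v_3(\ell)\leq C\ell^{d-1-\delta}\qquad\text{for all }\ell\geq1.
\end{equation}
Then $m(\beta,\lambda)\to m^*$ as $\lambda\to0$, for every $\beta\geq\beta_0(d)$. In particular, $\mu^+\neq\mu^-$ almost surely when $\lambda$ is small.
\end{Theorem}

\begin{proof}
We use Section~\ref{sec:criterion} with $\eta=\lambda h$, $\lambda\leq1$, and $b_0=db_1+1$, where $b_1=3d/\delta^2$. Put $q=2ad+2$ and $J=aq+1$. Let $p_k$ be the probability that a given $k$-cube is bad. We claim that
\begin{equation}\label{eq:pk}
p_k\leq L_k^{-q}\qquad\text{for all }k,
\end{equation}
provided $L_0$ is large and $\lambda$ is small depending on $L_0$. For $k=0$ this holds because $p_0\to0$ with $\lambda$. Assume \eqref{eq:pk} at level $k$, and consider the three conditions of \ref{e:good} for a $(k+1)$-cube $Q$.

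Condition (i) fails with probability at most $CL_{k+1}^de^{-cL_k^2}$.

The function $f^k_0$ is odd and depends on at most $Cr_k^d$ variables. Its first and third partial derivatives are bounded by an absolute constant, being signed sums of four cumulants of spins. For a cube $P$ of side $\ell\geq L_k$, Lemma~\ref{lem:moment} gives
\[
\|f^k(P)\|_p\leq C_p\,r_k^{3d}\ell^{d-1-\delta}\leq C_p\,\ell^{d-1-\delta/2}.
\]
So (ii) fails with probability at most $C_pL_{k+1}^dL_k^{-p\delta/4}$. We fix $p$ with $p\delta/4\geq ad+J$.

If (iii) fails, then $\hat Q$ contains $J$ bad $k$-cubes at mutual distances at least $L_k^{b_1}$. Otherwise, a maximal family of this kind would show that there are at most $CJL_k^{db_1}\leq L_k^{b_0}$ bad cubes. Lemma~\ref{lem:decouple} applies with $n=(5L_k)^d$ and $R=L_k^{b_1}/2$. Hence (iii) fails with probability at most
\[
2(3L_{k+1})^{dJ}L_k^{-qJ/2}\leq CL_k^{-J}.
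\]
We obtain $p_{k+1}\leq CL_k^{-aq-1}\leq L_{k+1}^{-q}$, which proves \eqref{eq:pk}.

Let $Q_k$ be the $k$-cube containing the origin. By \eqref{eq:pk}, outside an event of probability at most $C/L_0$, all the $k$-cubes in $\hat Q_{k+1}$ are good for all $k$. Then each $Q_{k+1}$ is good and $\calB(Q_{k+1})=\emptyset$. A connected set without holes that contains $0$ and has diameter in $[r_k,r_{k+1})$ is an $r_k$-droplet in $Q_{k+1}^+$. It is stable by Proposition~\ref{prop:stable}. Thus Lemma~\ref{lem:local}(B) applies with $r=r_0$ in arbitrarily large boxes, and
\[
0\leq\bbE\,\mu^+_{B_{r_0}(0)}(\sigma_0)-m(\beta,\lambda)\leq2e^{-r_0}+C/L_0.
\]
We let $\lambda\to0$ and then $L_0\to\infty$. The last assertion follows by ergodicity.
\end{proof}

In the opposite direction, fix a smooth function $\chi\geq0$ with support in $(0,1)^d$ and integral $1$, and let $\psi_L(x)=L^{-1}\chi(x/L)$. By the Poisson summation formula, for every $N$,
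\begin{equation}\label{eq:psi}
|\hat\psi_L(\zeta)|\leq C_NL^{d-1}(1+L|\zeta|)^{-N},\qquad\zeta\in[-\pi,\pi]^d.
\end{equation}

\begin{Theorem}[Uniqueness theorem]\label{thm:unique}
If $\sup_L\int|\hat\psi_L|^2/S<\infty$, then $m(\beta,\lambda)=0$ for all $\beta>0$ and $\lambda>0$.
\end{Theorem}

\begin{proof}
Define the bounded random variables
\[
Y_L(h)=L^{1-d}\sum_x\psi_L(x)\big(\mu^+(\sigma_x)-\mu^-(\sigma_x)\big).
\]
By the ergodic theorem, $Y_L(h)\to2m(\beta,\lambda)$ in probability. By the Cameron--Martin theorem and the hypothesis, for fixed $t$ the law of $h+t\psi_L$ has a density with respect to that of $h$, bounded in $L^2$ uniformly in $L$. So $Y_L(h+t\psi_L)$ has the same limit in probability.

Let $\Lambda=\{0,\dots,L-1\}^d\subset V$ and $T>0$. Deleting the edges of $\partial\Lambda$ shows that each of the two numbers $\log Z_V^\pm(\lambda h+\lambda T\psi_L)-\log Z_V^\pm(\lambda h)$ is within $2\beta\|\Lambda\|$ of the analogous quantity for the free boundary condition on $\Lambda$. We subtract them, write the result as the integral of its derivative, and let $V\uparrow\Z^d$. This gives
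\[
\lambda\int_0^TY_L(h+t\psi_L)\,dt\leq8d\beta.
\]
Taking expectations and letting $L\to\infty$, we find $2\lambda T\,m(\beta,\lambda)\leq8d\beta$ for every $T$.
\end{proof}

\begin{Corollary}\label{cor:iso}
Let $0<\alpha<d$, and suppose that $|\rho(x)|\leq C|x|^{-\alpha}$ and $S(\zeta)\geq c|\zeta|^{\alpha-d}$. If $\alpha>2$ and $\beta\geq\beta_0(d)$, then $m(\beta,\lambda)>0$ for small $\lambda$. If $\alpha\leq2$, then $m(\beta,\lambda)=0$ for all $\beta,\lambda>0$. For the Gaussian free field, $\alpha=d-2$, and the first case occurs exactly when $d\geq5$.
\end{Corollary}

\begin{proof}
We have $v_1(\ell)+v_3(\ell)\leq C\ell^{d-\alpha/2}$, and $\int|\hat\psi_L|^2/S\leq CL^{\alpha-2}$ by \eqref{eq:psi}.
\end{proof}

\section{The effective field}\label{sec:effective}

We now describe how a very small deterministic field acts on large droplets. This will show that the condition on $v_3$ in \eqref{eq:kolmo} cannot be dropped.

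\begin{Empty}[Phase labels]
Let $L$ be a large power of $2$, $\Lambda=\{0,\dots,L-1\}^d$ and $r=(\log L)^2$. Let $\sigma$ be equal to $1$ off $\Lambda$. Its \emph{contours} are the connected components of the union of its broken plaquettes. Each contour is $\partial A$ for a unique $A\subset\Lambda$. Reversing the spins in $A$ erases this contour and leaves the others unchanged. A contour is \emph{small} if its diameter is at most $3r$, in which case $|A|\leq3r\|A\|$.

The \emph{phase label} of $\sigma$ is the configuration $\tau$ obtained by erasing all small contours. Let $Z^\tau(\eta)$ be the part of $Z_\Lambda^+(\eta)$ coming from the configurations with label $\tau$, and let $\mu^\tau_\eta$ be the corresponding conditional measure. Put $\varpi(\tau)=Z^\tau(0)/Z_\Lambda^+(0)$.

In zero field, a given family of contours with $n$ plaquettes in total is present with probability at most $e^{-2\beta n}$. Since $L^d\sum_{n\geq r}C_d^ne^{-(2\beta-2)n}\to0$, we have for large $L$
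\begin{equation}\label{eq:labels}
\varpi(\tau\equiv1)\geq\frac12,\qquad\sum_\tau\varpi(\tau)e^{2n(\tau)}\leq2.
\end{equation}
\end{Empty}

\begin{Empty}[Definition of the effective field]
Let $\langle\cdot\rangle$ be the infinite volume plus state in zero field, and set
\[
M_x(\eta)=\frac{\big\langle\sigma_x\exp\sum_{y\in B_r(x)}\eta_y\sigma_y\big\rangle}{\big\langle\exp\sum_{y\in B_r(x)}\eta_y\sigma_y\big\rangle}.
\]
We have $M_x(0)=m^*$. The partial derivatives of $M_x$ of any given order are cumulants of spins, so they are uniformly bounded. Define
\[
\phi_x(\eta)=\frac{\eta_x}2\int_0^1\big(M_x(t\eta)+M_x(-t\eta)\big)\,dt,\qquad
e_x(\eta)=\frac{\eta_x}2\int_0^1\big(M_x(t\eta)-M_x(-t\eta)\big)\,dt.
\]
The odd function $\phi$ is the \emph{effective field}.
\end{Empty}

\begin{Proposition}\label{prop:effective}
Suppose that $|\eta|\leq\omega$ within distance $r$ of $\Lambda$, where $\omega r^d$ is smaller than a suitable constant. For every label $\tau$ and every real $s$ with $|s|\leq\omega$,
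\[
\Big|\log\frac{Z^\tau(\eta+s)}{Z^\tau(0)}-\sum_{x\in\Lambda}e_x(\eta)-\sum_{x\in\Lambda}\tau_x\big(\phi_x(\eta)+m^*s\big)\Big|\leq C\omega r^d\big(n(\tau)+L^{d-1}+|s|L^d\big).
\]
\end{Proposition}

\begin{proof}
Let $\xi=t(\eta+s)$ with $t\in[0,1]$. Let $x$ be such that $B_{r+1}(x)\subset\Lambda$ and $\tau$ is constant on $B_{r+1}(x)$. We claim that
\begin{equation}\label{eq:localmag}
|\mu^\tau_\xi(\sigma_x)-\tau_xM_x(\tau_x\xi)|\leq2e^{-r}.
\end{equation}
We treat $\tau_x=1$, the other case being symmetric. Let $\sigma$ have law $\mu_\xi^\tau$. Let $\sigma'$ be independent of $\sigma$, with the tilted law that defines $M_x(\xi)$. The density of this law with respect to $\langle\cdot\rangle$ is at most $2$. Let $\calC$ be the (possibly empty) $*$-component of $x$ in the set where $\sigma=-1$ or $\sigma'=-1$.

On the event $\calC\subset B_r(x)$, exchange $\sigma$ and $\sigma'$ on $\calC$. Both equal $1$ at distance $1$ from $\calC$. So the exchange preserves the total energy and affects only small contours, which do not touch the other ones. It is therefore a measure preserving involution, and it reverses the sign of $\sigma_x-\sigma'_x$. It remains to show that $\calC\not\subset B_r(x)$ has probability at most $e^{-r}$.

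The configuration $\tilde\sigma=\sigma\tau$ has exactly the small contours of $\sigma$, and it equals $\sigma$ on $B_{r+1}(x)$. Erasing a small contour $\partial A$ changes the field term by at most $4\omega|A|\leq\|A\|$. So a given family of small contours with $n$ plaquettes is present with probability at most $e^{-(2\beta-1)n}$. A set $U$ of plaquettes is then broken in $\tilde\sigma$ with probability at most
\[
e^{-\beta|U|}\exp\Big(|U|\sum_{n\geq1}C_d^ne^{-(\beta-1)n}\Big)\leq e^{-(\beta-1)|U|},
\]
as one sees by summing over the families of contours that meet $U$ and cover it. The same bound holds for $\sigma'$, with a factor $2$.

If $\calC\not\subset B_r(x)$, the analogous component for the pair $(\tilde\sigma,\sigma')$ also leaves $B_r(x)$. It is finite, because the minus $*$-clusters of $\sigma'$ are. Its outer boundary is a connected set of $n\geq r$ plaquettes surrounding $x$, each broken in $\tilde\sigma$ or in $\sigma'$. This has probability at most $2\sum_{n\geq r}(2C_d)^ne^{-(\beta-1)n}\leq e^{-r}$, and \eqref{eq:localmag} follows.

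All but $Cr^d(n(\tau)+L^{d-1})$ points of $\Lambda$ are covered by \eqref{eq:localmag}. We insert this estimate in
\[
\log\frac{Z^\tau(\eta+s)}{Z^\tau(0)}=\int_0^1\sum_{x\in\Lambda}(\eta_x+s)\,\mu^\tau_{t(\eta+s)}(\sigma_x)\,dt.
\]
The right-hand side equals $\sum_\Lambda\big(e_x(\eta+s)+\tau_x\phi_x(\eta+s)\big)$, up to $C\omega r^d(n(\tau)+L^{d-1})$. Finally, the derivatives in $s$ of $e_x(\eta+s)$ and of $\phi_x(\eta+s)-m^*s$ are bounded by $C\omega r^d$.
\end{proof}

\begin{Lemma}\label{lem:taylor}
Let $\kappa(a,b)=\langle\sigma_0;\sigma_a;\sigma_b\rangle$ be the third cumulant. Then $\sum|\kappa(a,b)|<\infty$ and $\sum\kappa(a,b)<0$. Moreover
\[
\phi_0(\eta)=m^*\eta_0+\frac16\sum_{a,b\in B_r(0)}\kappa(a,b)\,\eta_0\eta_a\eta_b+R(\eta),
\]
where $R$ is odd and its partial derivatives of order $j\leq3$ are bounded by $C\big(\sum_{B_r(0)}|\eta_y|\big)^{5-j}$.
\end{Lemma}

\begin{proof}
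In zero field all sets are stable. By Lemma~\ref{lem:local}(B), the conditional mean of $\sigma_0$ given the spins outside $B_t(0)$ is at most $m^*+2e^{-t}$. Its average is $m^*$, so it is within $4e^{-t}$ of $m^*$ in $L^1$. Among three points of diameter $D$, one is at distance at least $D/2$ from the other two. Hence $\kappa$ decays exponentially.

The GHS inequality \cite{GHS} states that third cumulants are nonpositive for a ferromagnet in a nonnegative field. So $\kappa\leq0$, while $\kappa(0,0)=-2m^*(1-m^{*2})<0$. The last assertion is Taylor's formula at order four for the even function $M_0(t\eta)+M_0(-t\eta)$.
\end{proof}

\section{The fractional Brownian sheet as a random field}

\begin{Empty}
Let $H\in(0,1)^d$. The increments $h_x=\Delta_{W^H}(x+[0,1]^d)$ of the fractional Brownian sheet on $\R^d$ form a stationary Gaussian field, with
\[
\rho(x)=\prod_{i=1}^d\rho_i(x_i),\qquad\rho_i(n)=\frac{|n+1|^{2H_i}+|n-1|^{2H_i}-2|n|^{2H_i}}2.
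\]
It is classical \cite[Section 7.2]{ST} that $|n|^{2-2H_i}\rho_i(n)\to H_i(2H_i-1)$, and that the spectral density $S_i$ of $\rho_i$ is comparable to $|\zeta|^{1-2H_i}$ on $[-\pi,\pi]$. In particular \eqref{eq:mild} holds for small $\delta$. Furthermore,
\begin{equation}\label{eq:v}
v_1(\ell)=\ell^{d\bar H},\qquad v_3(\ell)^2\leq\prod_{i=1}^d\Big(\ell\sum_{|n|<\ell}|\rho_i(n)|^3\Big)\leq C\ell^{2d\bar H^*}(\log2\ell)^\nu,
\end{equation}
where $\nu$ is the number of indices with $H_i=5/6$.
\end{Empty}

\begin{Theorem}\label{thm:fbsOrder}
If $\max(\bar H,\bar H^*)<\frac{d-1}d$ and $\beta\geq\beta_0(d)$, then $m(\beta,\lambda)\to m^*$ as $\lambda\to0$.
\end{Theorem}

\begin{proof}
By \eqref{eq:v}, Theorem~\ref{thm:order} applies.
\end{proof}

\begin{Theorem}\label{thm:fbsUnique}
If $\bar H\geq\frac{d-1}d$, the Gibbs state is almost surely unique for all $\beta>0$ and $\lambda>0$.
\end{Theorem}

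\begin{proof}
By \eqref{eq:psi}, $\int|\hat\psi_L|^2/S\leq CL^{2d-2-2d\bar H}$, so Theorem~\ref{thm:unique} applies.
\end{proof}

\begin{Empty}[The third regime]
Assume from now on that $\bar H<\frac{d-1}d<\bar H^*$. Since $\sum(1-H_i^*)<1$, at most one index has $H_i\leq5/6$. Since $\bar H^*>\bar H$, some index has $H_i<1/2$. After permuting the coordinates,
\[
H_1<\frac12\qquad\text{and}\qquad H_2,\dots,H_d>\frac56.
\]
In particular $\nu=0$ in \eqref{eq:v}. With $L$, $\Lambda$ and $r$ as in Section~\ref{sec:effective}, we put
\[
w_x=\frac16\sum_{a,b\in B_r(0)}\kappa(a,b)\,\wick{h_xh_{x+a}h_{x+b}},
\]
where the colons denote the Wick product, that is, the projection on the third Wiener chaos. Let $\mathcal K_j$ be the set of half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d$. For $K\in\mathcal K_j$ and $L\geq2^j$, we identify $LK$ with the corresponding dyadic subcube of $\Lambda$. Finally, let $Y^j=(\Delta_{W^{H^*}}K)_{K\in\mathcal K_j}$.

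We shall use the fourth moment theorem of Nualart, Peccati and Tudor in the following form \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider random vectors whose coordinates belong to the third chaos over a Hilbert space $\mathfrak H$, and whose covariance matrices converge. If the symmetric kernels of the coordinates tend to $0$ in norm as operators $\mathfrak H\to\mathfrak H\otimes\mathfrak H$, then the vectors converge in law to a Gaussian vector. Indeed, the norm of either contraction of such a kernel with itself is at most the product of its operator and Hilbert--Schmidt norms.
\end{Empty}

\begin{Lemma}\label{lem:clt}
There is $c_*>0$ such that, for every $j$, the vector $\big(L^{-d\bar H^*}w(LK)\big)_{K\in\mathcal K_j}$ converges in law to $c_*Y^j$ as $L\to\infty$.
\end{Lemma}

\begin{proof}
We first compute the limiting covariance. Let $K=\prod I_i$ and $K'=\prod I_i'$, and fix $a,b,a',b'$. The covariance of $\sum_{x\in LK}\wick{h_xh_{x+a}h_{x+b}}$ and $\sum_{y\in LK'}\wick{h_yh_{y+a'}h_{y+b'}}$ is a sum over six pairings. Each term is a product over $i$ of sums
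\[
\sum_{x\in LI_i}\sum_{y\in LI_i'}\prod_{k=1}^3\rho_i(x-y+s_k),
\]
with fixed integer shifts $s_k$. For $i\geq2$, the summand is asymptotic to a positive multiple of $|x-y|^{2H_i^*-2}$, and this exponent lies in $(-1,0)$. After division by $L^{2H_i^*}$, the sum converges to a positive multiple of $\int_{I_i}\int_{I_i'}|s-t|^{2H_i^*-2}\,ds\,dt$, whatever the shifts. For $i=1$, the sum divided by $L$ converges to $|I_1\cap I_1'|\sum_n\prod_k\rho_1(n+s_k)$. These limits are proportional to the covariances of the increments of fractional Brownian motions of parameters $H^*_i$.

By Lemma~\ref{lem:moment}, the normalized covariances are bounded uniformly in $a,b,a',b'$, so we may sum against $\kappa(a,b)\kappa(a',b')$. The limiting covariance is thus $c_*^2$ times that of $Y^j$. To see that $c_*\neq0$, let $k(u,v)$ be the sum of $\kappa(a,b)$ over $a_1=u$ and $b_1=v$. The cumulant is symmetric and translation invariant, so the six pairings contribute equally. Hence $c_*^2$ is a positive multiple of
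\begin{multline*}
\sum_{n,u,v,u',v'}k(u,v)k(u',v')\rho_1(n)\rho_1(n+u-u')\rho_1(n+v-v')\\
=\iint|\hat k(\zeta,\zeta')|^2S_1(\zeta)S_1(\zeta')S_1(\zeta+\zeta').
\end{multline*}
This is positive, since $\hat k$ is continuous and $\hat k(0,0)\neq0$ by Lemma~\ref{lem:taylor}.

The symmetric kernel of $w(LK)$ is a combination, with absolutely summable coefficients, of tensors $\sum_{x\in LK}\mathbf e_{x+a}\otimes\mathbf e_{x+b}\otimes\mathbf e_{x+c}$, where $\mathbf e_x\in\mathfrak H$ represents $h_x$. Apply Schur's test to the Gram matrices $(\rho(x-y))$ and $(\rho(x-y)^2)$. The squared operator norm of such a tensor is at most
\[
\sum_{|x|\leq L}|\rho(x)|\sum_{|x|\leq L}\rho(x)^2\leq C\prod_{i\geq2}L^{2H_i-1}L^{4H_i-3}=CL^{2d\bar H^*-1}.
\]
The normalized kernels therefore have operator norm $O(L^{-1/2})$, and the limit is Gaussian.
\end{proof}

\begin{Theorem}\label{thm:collapse}
If $\bar H<\frac{d-1}d<\bar H^*$ and $\beta\geq\beta_0(d)$, then $m(\beta,\lambda)\to0$ as $\lambda\downarrow0$.
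\end{Theorem}

\begin{proof}
Put $\vartheta=d\bar H^*-(d-1)\in(0,1)$, and fix two numbers $T,\Theta\geq1$. For small $\lambda$, choose a power of two $L$ such that
\[
\Theta\leq\lambda^3L^\vartheta\leq2\Theta.
\]
The symbol $o(1)$ refers to $\lambda\to0$, with $T$ and $\Theta$ fixed. We write $\phi=\phi(\lambda h)$ and
\[
D(t)=L^{1-d}\big(\log Z_\Lambda^+(\lambda h+t/L)-\log Z_\Lambda^+(\lambda h)\big),\qquad\text{so that }|D(t)|\leq|t|.
\]
By convexity and monotonicity, $\bbE D(T)\geq T\,m(\beta,\lambda)$. The fields $h$ and $-h$ have the same law, and $|\log Z_\Lambda^+-\log Z_\Lambda^-|\leq2\beta\|\Lambda\|$. Hence $\bbE D(-T)\geq\bbE D(T)-4d\beta$, and
\begin{equation}\label{eq:lower}
2T\,m(\beta,\lambda)\leq4d\beta+\bbE\big(D(T)+D(-T)\big).
\end{equation}
We show that the last term is small when $\Theta$ is large.

\emph{Step 1: the effective field on cubes.} We use Lemma~\ref{lem:taylor}. A product of three $h$'s differs from the Wick product by linear terms with bounded coefficients. For the remainder $R(\lambda h)$, the two sums of derivatives in Lemma~\ref{lem:moment} are at most $C_p\lambda^5r^{5d}$, and $\lambda r^{5d}\to0$. For a cube $P$ of side $\ell$ and small $\lambda$, we thus have
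\begin{equation}\label{eq:phiw}
\|\phi(P)-\lambda^3w(P)\|_p\leq C_p\big(\lambda\ell^{d\bar H}+\lambda^4\ell^{d\bar H^*}\big),\qquad\|w(P)\|_p\leq C_p\,\ell^{d\bar H^*}.
\end{equation}
Let $X^j=(L^{1-d}\phi(LK))_{K\in\mathcal K_j}$. As $d\bar H<d-1$, we deduce from \eqref{eq:phiw} and Lemma~\ref{lem:clt} that the laws of
\begin{equation}\label{eq:law}
X^j\qquad\text{and}\qquad c_*\lambda^3L^\vartheta\,Y^j
\end{equation}
are at bounded Lipschitz distance $o(1)$, for each fixed $j$.

\emph{Step 2: small scales are negligible.} Let $\tau_K$ be the mean of a label $\tau$ on $LK$. Lemma~\ref{lem:haar}, applied in each $LK$, gives
\begin{equation}\label{eq:theta}
\Big|\sum_{x\in\Lambda}\tau_x\phi_x-L^{d-1}\sum_{K\in\mathcal K_j}X^j_K\tau_K\Big|\leq\theta_j\,n(\tau),\qquad\theta_j=C_d\sum_{\ell<2^{-j}L}\ell^{1-d}\max_P|\phi(P)|.
\end{equation}
Here $\ell$ is a power of $2$, and $P$ ranges over the $(L/\ell)^d$ dyadic subcubes of $\Lambda$ of side $\ell$. We use \eqref{eq:phiw} with $p=6d/\vartheta$. Since $\lambda L^{\vartheta/6}\to0$,
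\begin{equation}\label{eq:Etheta}
\bbE\theta_j\leq C\sum_{\ell<2^{-j}L}(L/\ell)^{\vartheta/6}\big(\lambda+\Theta(\ell/L)^\vartheta\big)\leq C\Theta2^{-j\vartheta/2}+o(1).
\end{equation}
This is where the chargeability condition $\vartheta>0$ controls the small scales.

\emph{Step 3: reduction to finitely many variables.} For $X\in\R^{\mathcal K_j}$, let
\[
\calF(X)=L^{1-d}\log\sum_\tau\varpi(\tau)\exp\Big(L^{d-1}\sum_KX_K\tau_K\Big).
\]
This deterministic function depends on $L$ and $j$, and it is $1$-Lipschitz for the $\ell^1$ norm. Let $\mathbf u\in\R^{\mathcal K_j}$ have all its coordinates equal to $m^*2^{-jd}$. We claim that, for $t=\pm T$,
\begin{equation}\label{eq:reduce}
\lim_{j\to\infty}\limsup_{\lambda\to0}\bbE\big|D(t)-\calF(X^j+t\mathbf u)+\calF(X^j)\big|=0.
\end{equation}
The variable inside is bounded by $2T$, so convergence in probability suffices.

Let $t\in\{-T,0,T\}$. With probability $1-o(1)$, Proposition~\ref{prop:effective} applies with $\omega=\lambda\log L$ and $s=t/L$. Up to an additive term independent of $t$, we then have $\log Z_\Lambda^+(\lambda h+t/L)=\log\sum_\tau\varpi(\tau)e^{U(\tau)}$, where
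\[
U(\tau)=\sum_{x\in\Lambda}\tau_x(\phi_x+m^*t/L)+o(1)\big(n(\tau)+L^{d-1}\big)
\]
uniformly in $\tau$. Also $L^{d-1}\calF(X^j+t\mathbf u)=\log\sum_\tau\varpi(\tau)e^{U'(\tau)}$, where, by \eqref{eq:theta},
\[
|U-U'|\leq(\theta_j+o(1))\big(n(\tau)+L^{d-1}\big).
\]
Given $\varepsilon>0$, use \eqref{eq:Etheta} and \eqref{eq:law} to choose $i$ and $N$ such that, for small $\lambda$, we have $\theta_i\leq1/4$ and $\sum_K|X_K^i|\leq N$ with probability at least $1-\varepsilon$. Put $N'=N+T+1$ and let $j\geq i$, so that $\theta_j\leq\theta_i$. On this event, \eqref{eq:theta} at level $i$ shows that $|U|$ and $|U'|$ are at most $n(\tau)+N'L^{d-1}$.

By \eqref{eq:labels}, both sums are then at least $\frac12e^{-N'L^{d-1}}$, while the labels with $n(\tau)>3N'L^{d-1}$ contribute at most $2e^{-2N'L^{d-1}}$ to each. On the other labels we use the bound for $|U-U'|$. The two logarithms, divided by $L^{d-1}$, thus differ by at most $4N'\theta_j+o(1)$. Together with \eqref{eq:Etheta}, this proves \eqref{eq:reduce}.

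\emph{Step 4: the sheet $W^{H^*}$ absorbs a constant field.} Let $\Xi(X)=\calF(X+T\mathbf u)-\calF(X)$. This function is $2$-Lipschitz and bounded by $T$. By \eqref{eq:reduce} and \eqref{eq:law}, up to an error that vanishes when $\lambda\to0$ and then $j\to\infty$,
\[
\bbE\big(D(T)+D(-T)\big)\quad\text{equals}\quad\bbE\,\Xi(c_*\lambda^3L^\vartheta Y^j)-\bbE\,\Xi(c_*\lambda^3L^\vartheta Y^j-T\mathbf u).
\]
The total variation distance between a Gaussian law and its translate is at most the Cameron--Martin norm of the translation. So this difference is at most $2T^2|\mathbf u|_{Y^j}/(c_*\Theta)$, where $|\mathbf u|_{Y^j}$ is the Cameron--Martin norm relative to $Y^j$.

That norm is bounded uniformly in $j$. Indeed, let $f$ be the step function equal to $f_K$ on each $K\in\mathcal K_j$, and let $\chi_0$ be a smooth compactly supported function equal to $1$ on $[0,1]^d$. The variance of $\sum_Kf_KY_K^j$ is a constant multiple of $\int_{\R^d}|\hat f|^2\prod|\zeta_i|^{1-2H_i^*}$. By the Plancherel formula and the Cauchy--Schwarz inequality,
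\[
\Big(\sum_Kf_K\mathbf u_K\Big)^2\leq\Big(\int f\chi_0\Big)^2\leq C\operatorname{Var}\Big(\sum_Kf_KY_K^j\Big)\int_{\R^d}|\hat\chi_0|^2\prod_{i=1}^d|\zeta_i|^{2H_i^*-1},
\]
and the last integral is finite.

Returning to \eqref{eq:lower}, we have proved that
\[
\limsup_{\lambda\downarrow0}m(\beta,\lambda)\leq\frac{2d\beta}T+\frac{CT}\Theta,
\]
with $C$ independent of $T$ and $\Theta$. We let $\Theta\to\infty$ and then $T\to\infty$.
\end{proof}

\end{document}
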